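\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
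\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the decomposition of local cohomology tables in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Stefani and Smirnov determined the extremal rays and the defining inequalities of the cone of local cohomology tables of graded modules of dimension at most two over a polynomial ring. We obtain both descriptions from one short argument, consisting of a dimension count for a single linear map and a telescoping sum. The argument also gives a closed formula, depending only on the table, for the coefficients of a decomposition into extremal tables.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a standard graded polynomial ring $R=k[x_1,\ldots,x_m]$, with irrelevant ideal $\m$. Boij--S\"oderberg theory classifies numerical invariants of graded $R$-modules up to a positive multiple. Its basic theorem, conjectured in \cite{BS08} and established in \cite{EFW11,ES09,BS12}, writes every Betti table as a positive rational combination of Betti tables of pure resolutions. For cohomology tables of coherent sheaves there is a similar statement, with infinite series in place of sums \cite{ES10}.

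Erman asked for a version of the theory for local cohomology, and De Stefani and Smirnov \cite{DSS21} supplied one in dimension at most two. The purpose of this article is to give a simpler proof of their two main theorems. We assume $m\geq 2$; this loses nothing, since a module over fewer variables is an $R$-module with the same local cohomology. We regard $S=k[x,y]$ and $k[x]$ as quotients of $R$, and we write $\n=(x,y)S$. Let $C$ be the rational cone generated by the local cohomology tables $[\HH^\bullet_\m(M)]$ of finitely generated graded $R$-modules $M$ of dimension at most two.

\begin{theoremx}[{\cite[Theorem 4.6]{DSS21}}; see Theorem~\ref{thm rays}]\label{thm A}
If $M$ is a finitely generated graded $R$-module with $\dim(M)\leq 2$, then $[\HH^\bullet_\m(M)]$ is a finite combination, with positive rational coefficients, of the local cohomology tables of the modules
\[
k(a),\qquad k[x](a),\qquad S(a),\qquad \n^t(a)\qquad\qquad (a\in\ZZ,\ t\geq 1).
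\]
These tables span distinct extremal rays of $C$, and $C$ has no other extremal rays.
\end{theoremx}

The proof in \cite{DSS21} takes the module apart. It passes to two variables by Noether normalization, uses the splitting of vector bundles on $\PP^1$ to separate the torsion from a submodule of a free module, and descends by induction on the rank to $\n$-primary ideals. These are then treated with a growth bound for Hilbert functions from \cite{BSm15}. Caviglia and De Stefani \cite{CDS21} built on this result to cover modules of large E-depth. Meng \cite{Men21} reached the class of sequentially almost Cohen--Macaulay modules by applying the Boij--S\"oderberg theorem to Auslander transposes, and showed that from dimension three on the cone is no longer generated by its extremal rays.

Our proof needs no splitting theorem, no induction on modules, and no prior bound on Hilbert functions. Let $g$ be the Hilbert function of $M/\HH^0_\m(M)$, and let $f$ be the sum of $g$ and the Hilbert function of $\HH^1_\m(M)$. Comparing the source, target and kernel of one linear map shows that $f$ is convex and that, for each $r$,
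\begin{equation}\label{eq slope}
n\longmapsto \frac{g(n)-f(r)}{n-r}\quad\text{is non-decreasing for } n>r.
\end{equation}
Being convex, $f$ is a non-negative combination of the constant $1$ and the functions $\max\{n-r,0\}$. In each degree we distribute $g(n)$ among these summands, filling them in order of increasing $r$. By \eqref{eq slope}, the filled proportion of each summand can only grow with $n$, and its increments give the coefficients in Theorem~\ref{thm A}.

This last step uses only a list of linear inequalities, so it also proves the dual description of $C$. Let $\mathbb M$ be the space of rational matrices $(a_{i,s})_{0\leq i\leq 2,\,s\in\ZZ}$ with finite support. To a table $(h^0,h^1,h^2)$ one attaches its \emph{difference matrix}
\begin{equation}\label{eq differences}
a_{0,s}=h^0_s,\qquad a_{1,s}=h^1_s-h^1_{s+1},\qquad a_{2,s}=h^2_s-2h^2_{s+1}+h^2_{s+2}.
\end{equation}

\begin{theoremx}[{\cite[Section 6]{DSS21}}; see Theorem~\ref{thm facets} and Corollary~\ref{cor window}]\label{thm B}
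Taking difference matrices embeds $C$ in $\mathbb M$. The image is the set of matrices on which $a_{0,s}$, $a_{2,s}$,
\[
\tau_s=a_{1,s}+\sum_{i<s}a_{2,i}\qquad\text{and}\qquad
\pi_{d,s}=\sum_{i>s+d}a_{1,i}+(d+1)a_{1,s+d}+\sum_{i=0}^{d-1}(i+1)a_{2,s+i}
\]
are non-negative for all $s\in\ZZ$ and $d\geq 0$.
\end{theoremx}

In \cite{DSS21}, Theorem~\ref{thm B} is proved after Theorem~\ref{thm A} by analyzing a greedy algorithm, and a second algorithm is developed to decompose a table when the module is not known. A single formula replaces both of them (Section~\ref{sec algorithm}).

Several of our ingredients have precedents. Condition \eqref{eq slope} is the inequality $\pi_{d,s}\geq 0$ of \cite{DSS21} in other coordinates. Our linear map is given by the Hilbert--Burch matrix of $\n^d$, and the idea of bounding cohomology by pairing with a pure resolution is due to Eisenbud and Schreyer \cite{ES09}. For ideals of $S$, dividing by the Hilbert function of $S$ to get a monotone function is the method of \cite{BSm15} and \cite[Lemma 4.3]{DSS21}. Filling the summands in order imitates lexicographic submodules \cite{Hul95} and the greedy choice in \cite[Section 5]{DSS21}. Our contribution is to prove \eqref{eq slope} directly for every module, and to read the decomposition off from it.

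\section{Notation and preliminaries}

All modules called $M$ are finitely generated, $\ZZ$-graded, and of dimension at most two. We put $h^i(M)_n=\dim_k\HH^i_\m(M)_n$ and view $[\HH^\bullet_\m(M)]$ as the triple of functions $(h^0(M),h^1(M),h^2(M))$ on $\ZZ$. Set $\Mb=M/\HH^0_\m(M)$ and
\[
g_M(n)=\dim_k\Mb_n,\qquad f_M(n)=g_M(n)+h^1(M)_n.
\]

We use the following textbook facts \cite[Sections 3.5, 3.6 and Theorem 4.4.3]{BH98}. The numbers $h^i(M)_n$ are finite and vanish for $n\gg 0$, the module $\HH^0_\m(M)$ has finite length, and $\HH^i_\m(M)\cong\HH^i_\m(\Mb)$ for $i>0$. The Hilbert polynomial $P_M$ has degree at most one, and the Grothendieck--Serre formula states that
\[
\dim_k M_n-P_M(n)=h^0(M)_n-h^1(M)_n+h^2(M)_n\qquad\text{for all } n\in\ZZ.
\]
In our notation, this gives
\begin{equation}\label{eq table}
[\HH^\bullet_\m(M)]=\bigl(h^0(M),\ f_M-g_M,\ f_M-P_M\bigr).
\end{equation}

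\begin{definition}
A \emph{profile} is a triple $(e,f,g)$ of functions $\ZZ\to\QQ$ such that
\begin{itemize}
\item $e$ has finite support;
\item for $n\ll 0$, $f$ is constant and $g$ is zero;
\item for $n\gg 0$, both $f$ and $g$ agree with one polynomial $P$ of degree at most one.
\end{itemize}
The \emph{table} of the profile is $(e,\,f-g,\,f-P)$. The profile is \emph{non-negative} if, for all $s\in\ZZ$ and $d\geq 0$,
\begin{enumerate}
\item[(P1)] $e(s)\geq 0$;
\item[(P2)] $g(s+1)-g(s)\geq 0$;
\item[(P3)] $f(s)-2f(s+1)+f(s+2)\geq 0$;
\item[(P4)] $f(s)-(d+1)\,g(s+d)+d\,g(s+d+1)\geq 0$.
\end{enumerate}
\end{definition}

The table depends linearly on the profile. It also determines the profile: if the table is zero, then $f=g=P$ is a polynomial vanishing for $n\ll0$, hence is zero. For $d=0$, condition (P4) says that $g\leq f$. For $d\geq 1$ it is \eqref{eq slope}, with $r=s$ and denominators cleared.

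\begin{notation}\label{not generators}
Let $\delta_a$ and $\one_{\geq b}$ be the indicator functions of $\{a\}$ and $\{n\mid n\geq b\}$. For $r\in\ZZ\cup\{-\infty\}$ and an integer $b>r$, define
\[
\begin{array}{lll}
w_r(n)=1, & N_{r,b}=k[x](-b) & \text{if } r=-\infty,\\[2pt]
w_r(n)=\max\{n-r,0\},\quad & N_{r,b}=\n^{b-r-1}(-r-1)\quad & \text{if } r\in\ZZ,
\end{array}
\]
where $\n^0=S$. In both cases $w_r(n)>0$ exactly when $n>r$. The modules in Theorem~\ref{thm A} are the $k(-a)$ and the $N_{r,b}$. Since $\HH^1_\m(k[x])\cong k[x,x^{-1}]/k[x]$ and $\HH^1_\m(\n^t)\cong S/\n^t$, their triples $(h^0(M),f_M,g_M)$ are, respectively,
\[
(\delta_a,0,0)\qquad\text{and}\qquad (0,\ w_r,\ w_r\one_{\geq b}).
\]
We call this set of profiles $\Lambda$.
\end{notation}

For any profile, let $c_{-\infty}$ be the value of $f$ in very negative degrees, and let $c_r=f(r-1)-2f(r)+f(r+1)$ for $r\in\ZZ$. Only finitely many $c_r$ are non-zero, and
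\begin{equation}\label{eq expansion}
f=\sum_{r\in\ZZ\cup\{-\infty\}}c_rw_r,
\end{equation}
because the two sides have the same second differences and agree for $n\ll0$.

\section{Decomposition of local cohomology tables in dimension at most two}

We show that modules have non-negative profiles, and then that non-negative profiles decompose.

\begin{proposition}\label{prop modules}
For every $M$, the triple $(h^0(M),f_M,g_M)$ is a non-negative profile with table $[\HH^\bullet_\m(M)]$.
\end{proposition}

\begin{proof}
Write $f=f_M$ and $g=g_M$. We may assume $\Mb\neq 0$. Extending the field changes none of the three functions, so we may also assume that $k$ is infinite. By prime avoidance there are linear forms $u,v$ such that $u$ is a non-zero divisor on $\Mb$ and $\Mb/(u,v)\Mb$ has finite length. Consider the graded modules
\[
\Mb\ \subseteq\ \Gamma=\{\xi\in\Mb[u^{-1}]\mid v^j\xi\in\Mb\text{ for some } j\geq0\}\ \subseteq\ \Mb[u^{-1}].
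\]
As $u\in\m$ acts bijectively on $\Mb[u^{-1}]$, all local cohomology of this module vanishes. Hence
\[
\HH^1_\m(\Mb)\cong\HH^0_\m\bigl(\Mb[u^{-1}]/\Mb\bigr)=\Gamma/\Mb,
\]
where the equality holds because $(u,v)+\ann(\Mb)$ is $\m$-primary. Thus $f(n)=\dim_k\Gamma_n$. Multiplication by $u$ is injective on $\Mb$ and on $\Gamma$, so $g$ and $f$ are non-decreasing. In particular $f$, whose values are non-negative integers, is constant for $n\ll0$. By \eqref{eq table} we have a profile with the required table, and it satisfies (P1) and (P2).

Now let $L$ be either $\Mb$ or $\Gamma$, and consider the $k$-linear map
\[
(L_{s+d})^{d+1}\longrightarrow (L_{s+d+1})^{d},\qquad
(\xi_0,\ldots,\xi_d)\longmapsto(u\xi_1-v\xi_0,\ \ldots,\ u\xi_d-v\xi_{d-1}).
\]
An element of the kernel is determined by $\eta=u^{-d}\xi_0$, since $\xi_i=u^{d-i}v^i\eta$. Moreover $v^d\eta=\xi_d\in\Gamma$, so $\eta\in\Gamma_s$. The kernel therefore embeds in $\Gamma_s$, and
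\[
(d+1)\dim_kL_{s+d}-d\dim_kL_{s+d+1}\leq f(s).
\]
For $L=\Mb$ this is (P4). For $L=\Gamma$ and $d=1$ it is (P3).
\end{proof}

\begin{proposition}\label{prop filling}
Every non-negative profile $(e,f,g)$ is a finite combination of elements of $\Lambda$ with non-negative rational coefficients.
\end{proposition}

\begin{proof}
We have $0\leq g\leq f$ by (P2) and (P4). Together with (P3), this shows that all the $c_r$ in \eqref{eq expansion} are non-negative. Let $F_r=\sum_{s<r}c_sw_s$, so that $F_{-\infty}=0$. Put $q_r(n)=0$ for $n\leq r$, and for $n>r$ let $q_r(n)$ be the point of the interval $[0,c_r]$ closest to
\begin{equation}\label{eq quotient}
\frac{g(n)-F_r(n)}{w_r(n)}.
\end{equation}
Then $q_rw_r=\min\{g,F_r+c_rw_r\}-\min\{g,F_r\}$. The sum over $r$ telescopes, and gives
\begin{equation}\label{eq telescope}
\sum_r q_rw_r=\min\{g,f\}-\min\{g,0\}=g.
\end{equation}

Each $q_r$ is non-decreasing. Indeed, for $r=-\infty$ the quotient \eqref{eq quotient} is $g(n)$. For $r\in\ZZ$, the function $F_r$ is affine on $n\geq r$ and $F_r(r)=f(r)$. So \eqref{eq quotient} differs by a constant from $(g(n)-f(r))/(n-r)$, which is non-decreasing by (P4).

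We have $q_r(n)=0$ for $n\ll0$. For $n\gg0$ we have $q_r(n)=c_r$, because there $g=f\geq F_r+c_rw_r$. Hence the rational numbers $t_{r,b}=q_r(b)-q_r(b-1)$, for $b>r$, are non-negative and almost all zero, and they satisfy $\sum_bt_{r,b}=c_r$ and $\sum_bt_{r,b}\one_{\geq b}=q_r$. By \eqref{eq expansion} and \eqref{eq telescope},
\[
(e,f,g)=\sum_a e(a)\,(\delta_a,0,0)+\sum_{r<b}t_{r,b}\,(0,\ w_r,\ w_r\one_{\geq b}).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm A}.

\begin{theorem}\label{thm rays}
The cone $C$ is the set of tables of non-negative profiles. Each of its points is a finite positive rational combination of tables of elements of $\Lambda$. These tables span distinct extremal rays of $C$, and every extremal ray arises in this way.
\end{theorem}

\begin{proof}
The first two assertions follow from Propositions~\ref{prop modules} and~\ref{prop filling}, because the elements of $\Lambda$ are profiles of modules. Since a table determines its profile, the last assertion reduces to the following claim: if $\lambda=\sum_jt_j\lambda_j$ with $\lambda,\lambda_j\in\Lambda$ and $t_j>0$, then $\lambda_j=\lambda$ for all $j$.

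The linear functionals $e(a)$, $c_r$, $g(n)$ and $f(n)-g(n)$ are non-negative on $\Lambda$. So if one of them vanishes on $\lambda$, it vanishes on every $\lambda_j$. Among the $e(a)$ and the $c_r$, only $e(a)$ is non-zero on the profile of $k(-a)$, and only $c_r$ is non-zero on that of $N_{r,b}$. This proves the claim when $\lambda$ comes from $k(-a)$. When $\lambda$ comes from $N_{r,b}$, it shows that $\lambda_j$ comes from some $N_{r,b_j}$. If $b_j<b$, then $g(b_j)$ vanishes on $\lambda$ but not on $\lambda_j$. If $b_j>b$, the same is true of $f(b)-g(b)$. Thus $b_j=b$.
\end{proof}

\begin{remark}
If $\dim(M)\leq1$, then $h^2(M)=0$, so $f_M$ is constant and $q_{-\infty}=g_M$. In this case only the modules $k(a)$ and $k[x](a)$ occur, and the coefficients are integers, as in \cite[Section 3]{DSS21}.
\end{remark}

\section{An algorithm for computing the coefficients}\label{sec algorithm}

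For $r\in\ZZ$ and $n\geq r$ we have $F_r(n)=f(r)+(n-r)(f(r)-f(r-1))$. The proof of Proposition~\ref{prop filling} therefore amounts to the following procedure, which applies to any point of $C$.

\begin{algorithm}\label{algo}
Let $(h^0,h^1,h^2)\in C$.
\begin{itemize}
\item[\bf Step 1:] Let $P$ be the polynomial that agrees with $h^1-h^2$ for $n\ll0$. Set $f=h^2+P$ and $g=f-h^1$, and compute the numbers $c_r$ of \eqref{eq expansion}.
\item[\bf Step 2:] Set $q_{-\infty}=\min\{g,c_{-\infty}\}$. For $r\in\ZZ$, set $q_r(n)=0$ if $n\leq r$, and
\[
q_r(n)=\operatorname{median}\left\{0,\ \ c_r,\ \ \frac{g(n)-f(r)}{n-r}-f(r)+f(r-1)\right\}\qquad\text{if } n>r.
\]
\item[\bf Step 3:] Return the decomposition
\[
(h^0,h^1,h^2)=\sum_ah^0_a\,[\HH^\bullet_\m(k(-a))]+\sum_{r<b}\bigl(q_r(b)-q_r(b-1)\bigr)\,[\HH^\bullet_\m(N_{r,b})].
\]
\end{itemize}
\end{algorithm}

\begin{example}
The table in the last example of \cite[Section 5]{DSS21} has $h^0=0$ and profile given by $f=2+w_{-7}+w_{-6}$ and the function $g$ below. Here $g(n)=0$ for $n\leq-1$, and $g(n)=f(n)$ for $n\geq5$.
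\[
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
n & -1 & 0 & 1 & 2 & 3 & 4 & 5\\
\hline
f(n) & 13 & 15 & 17 & 19 & 21 & 23 & 25\\
g(n) & 0 & 5 & 10 & 15 & 19 & 22 & 25\\
\hline
q_{-\infty}(n) & 0 & 2 & 2 & 2 & 2 & 2 & 2\\
q_{-7}(n) & 0 & 3/7 & 1 & 1 & 1 & 1 & 1\\
q_{-6}(n) & 0 & 0 & 0 & 1/2 & 7/9 & 9/10 & 1\\
\hline
\end{array}
\]
Writing $[N]$ for $[\HH^\bullet_\m(N)]$, the increments of the last three rows give the decomposition
\[
2\,[k[x]]+\tfrac37[\n^6(6)]+\tfrac47[\n^7(6)]+\tfrac12[\n^7(5)]+\tfrac5{18}[\n^8(5)]+\tfrac{11}{90}[\n^9(5)]+\tfrac1{10}[\n^{10}(5)].
\]
The greedy algorithm of \cite{DSS21} finds the same coefficients. (In the arXiv version of that example, each exponent of the maximal ideal is printed one too large.)
\end{example}

\section{Inequalities defining the cone in dimension two}

Theorem~\ref{thm B} is now a change of coordinates.

\begin{theorem}\label{thm facets}
Sending a profile to the difference matrix of its table is a linear isomorphism onto $\mathbb M$. It carries the left-hand sides of (P1), (P2), (P3), (P4) to $a_{0,s}$, $\tau_s$, $a_{2,s}$, $\pi_{d,s}$, respectively. Consequently, the image of $C$ is the set where these functionals are non-negative.
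\end{theorem}

\begin{proof}
By \eqref{eq differences}, the matrix of $(e,f,g)$ is
\[
a_{0,s}=e(s),\qquad a_{1,s}=(f-g)(s)-(f-g)(s+1),\qquad a_{2,s}=f(s)-2f(s+1)+f(s+2),
\]
and it has finite support. The map is injective, because the table of a profile vanishes in large degrees and so is determined by its differences. It is surjective, because the profiles of $k(-s)$, $k[x](-s-1)$ and $S(-s-2)$ go to the standard basis of $\mathbb M$. Finally, telescoping gives
\begin{align*}
\sum_{i<s}a_{2,i}&=f(s+1)-f(s),\\
\sum_{i>s+d}a_{1,i}+(d+1)a_{1,s+d}&=(d+1)(f-g)(s+d)-d\,(f-g)(s+d+1),\\
\sum_{i=0}^{d-1}(i+1)a_{2,s+i}&=f(s)-(d+1)f(s+d)+d\,f(s+d+1).
\end{align*}
The first line yields $\tau_s=g(s+1)-g(s)$. The sum of the other two yields $\pi_{d,s}=f(s)-(d+1)g(s+d)+d\,g(s+d+1)$. The last assertion follows from Theorem~\ref{thm rays}.
\end{proof}

We end with the version for bounded support, which is the form stated in \cite[Theorem 6.2]{DSS21}.

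\begin{corollary}\label{cor window}
Let $p\geq1$, and let $A\in\mathbb M$ be supported in degrees $0\leq s\leq p$. Then $A$ is a non-negative rational combination of those matrices coming from $\Lambda$ that are supported in the same range if and only if the following functionals are non-negative on $A$:
\[
a_{0,s},\ a_{2,s}\ \ (0\leq s\leq p),\qquad \tau_s\ \ (0\leq s<p),\qquad \pi_{0,p},\qquad \pi_{d,s}\ \ (d\geq0,\ s\geq1,\ s+d<p).
\]
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm facets}. Suppose that the listed values are non-negative. Since $a_{1,p}=\pi_{0,p}$, the values $\tau_s$ with $s\geq p$ and $\pi_{d,s}$ with $s+d\geq p$ are sums of non-negative terms. Also $\tau_s=0$ for $s<0$. It remains to treat $\pi_{d,s}$ with $s\leq0$. For such $s$ we have $f(s)=f(s+1)$, so
\[
\pi_{d,s}=\pi_{\max\{d-1,0\},\,s+1}+\tau_{s+d},
\]
and descending induction on $s$ gives $\pi_{d,s}\geq0$.

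By Theorems~\ref{thm facets} and~\ref{thm rays}, $A$ is a positive combination of matrices coming from $\Lambda$. The functionals $a_{0,s}$ and $a_{2,s}$ for $s\notin[0,p]$, $\tau_s$ for $s<0$, and $\pi_{0,s}$ for $s>p$ vanish on $A$ and are non-negative on each summand. So they vanish on each summand. As $a_{1,s}=\tau_s-\sum_{i<s}a_{2,i}=\pi_{0,s}-\pi_{0,s+1}$, every summand is supported in $[0,p]$.
\end{proof}

For $p=0$, the cone is the one on which $a_{0,0}$, $a_{1,0}=\tau_0$ and $a_{2,0}$ are non-negative.

\end{document}
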